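\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma,authoryear]{natbib}
\usepackage[titletoc,title]{appendix}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bp}{\operatorname{bp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pr}[1]{\mathrel{P_{#1}}}

\title{Separation between individual and group strategy-proofness\\ under approximate stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
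\maketitle

\begin{abstract}
We ask how close to stability a deterministic matching rule can come if it is individually rational and strategy-proof for both sides, with no restriction on preferences. If the rule is also group strategy-proof, then nearly all pairs block at some profile. Dropping that requirement was known to save one pair. We show that it brings the worst-case share of blocking pairs down to at most $1/4+o(1)$ in large balanced markets, and to $o(1)$ in large markets where one side far outnumbers the other. Both results follow from a derandomization theorem: splitting the market at random into small blocks can be imitated, at every profile, by a deterministic rule in which no agent affects his or her own block.
\end{abstract}

\noindent\textbf{Keywords:} Two-sided matching; Blocking pairs; Strategy-proofness; Group strategy-proofness; Derandomization\\
\noindent\textbf{JEL Classification:} C78; D47; D82

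\section{Introduction}

Clearinghouses for labor markets and school admissions are judged largely by two criteria: participants should have no reason to bypass the outcome, and no reason to lie. The basic model for studying both is the \textit{marriage problem} of \citet{gs}, in which men and women rank one another and the option of staying single. Its best-known rule, \textit{deferred acceptance (DA)}, meets the first criterion and half of the second.
\begin{enumerate}[(a)]
\item It is \textit{stable}: nobody receives an unacceptable partner, and no man and woman \textit{block} the outcome by preferring each other to their matches \citep{gs}.
\item No agent or coalition on the proposing side gains by misreporting \citep{df}.
\end{enumerate}
The other half is out of reach, because no stable rule is strategy-proof for both sides \citep{roth82}.

One response is to keep stability and restrict preferences \citep{ab}. In that setting, protection against coalitions comes at no extra cost. \citet{mandal} shows that if the domain is rich for one side, then every stable and strategy-proof rule is group strategy-proof, and \citet{bbm} obtain related equivalences for private good economies. Such rules, however, cease to exist once the domain is rich for both sides.

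We study the other response, which keeps all preferences and exact incentives and gives up as little stability as possible. Instability is measured by the share of man--woman pairs that block \citep{eh}. \citet{ravindranath} explore a related trade-off for random rules by numerical methods. For deterministic group strategy-proof rules, \citet{ks} determine it exactly. With $p$ men and $q\ge p$ women, the best such rule leaves $\lfloor (p-1)^2/2\rfloor$ blocking pairs in the worst case. If the rule must be individually rational, the number is $(p-1)(q-1)$, so nearly every pair blocks. They ask how much of this is due to the coalition requirement. With individual rationality, they give a strategy-proof rule that saves one pair, which is the best earlier bound we know of. Without individual rationality, they leave open whether anything can be saved.

We show that most of it is due to the coalition requirement. Our main result (Theorem \ref{thm:balanced}) is a deterministic, individually rational, and strategy-proof rule under which at most $(1/4+o(1))n^2$ pairs block at every profile of an $n\times n$ market. This is a quarter of what group strategy-proofness forces under individual rationality, and half of what it forces without individual rationality. When one side is much larger than the other, the gap is as wide as it can be: the optimal share tends to zero under strategy-proofness and to one under group strategy-proofness (Theorem \ref{thm:unbalanced}). Table \ref{tab} summarizes the comparison.

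\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
\hline
Requirements on the rule & $p=q\to\infty$ & $p\to\infty$, $q/p\to\infty$\\ \hline\hline
Group strategy-proof and individually rational & $1$ & $1$\\
Group strategy-proof & $1/2$ & $0$\\
Strategy-proof and individually rational & at most $1/4$ & $0$\\ \hline
\end{tabular}
\caption{Limit of the optimal worst-case share of blocking pairs for deterministic rules. The first two rows are due to \citet{ks}.}
\label{tab}
\end{table}

Both results come from a general theorem. A designer who can randomize may split the market into small random blocks and run a strategy-proof rule in each. A fixed split is useless, since the agents in each block might reject exactly one another. Theorem \ref{thm:derandomization} shows that randomness is nevertheless unnecessary. Each agent's block can be computed from the reports of the \textit{other} agents so that, at every profile, the number of blocking pairs is close to its expectation under a random split.

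Using other agents' reports in place of coins is a known idea. \citet{aggarwal} and \citet{bnw} derandomize auctions in this way through hat guessing games. The rule of \citet{ks} that saves one pair also chooses the procedure for one part of the market from the reports in another part. Our setting adds two difficulties. The members of a block must agree on who belongs to it, so one choice has to ignore many reports at once. Moreover, every agent must be able to meet almost anyone on the other side. We deal with the first using the tournaments of \citet{erdos}, and with the second using a sparse random graph that specifies whose reports each choice may use.

Section \ref{sec:prelim} sets up the model. Section \ref{sec:results} states the derandomization theorem and the result for balanced markets. Section \ref{sec:unbalanced} treats unbalanced markets. Section \ref{sec:discussion} discusses many-to-one markets and what remains open. Proofs are in the Appendix.

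\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions and notations}

We write $[k]=\{1,\dots,k\}$, and $\one[\cdot]$ for the indicator of a statement. A \textbf{\textit{tournament}} on $[k]$ is a relation ``beats'' such that no element beats itself and, of any two distinct elements, exactly one beats the other.

\subsection{Model}

There are a set $M$ of $p$ men and a set $W$ of $q$ women, and $A=M\cup W$. For $a\in A$, let $O(a)$ be the side opposite to $a$. Agent $a$ has a strict preference $P_a$ over $O(a)\cup\{\emptyset\}$, where $\emptyset$ is the \textbf{\textit{outside option}}. Every strict preference is admissible. An agent $x$ is \textbf{\textit{acceptable}} to $a$ if $x\pr{a}\emptyset$. A \textbf{\textit{profile}} is a list $P=(P_a)_{a\in A}$. An \textbf{\textit{initial segment}} of $P_a$ is a set consisting of the $j$ best agents in $O(a)$, for some $j\ge0$.

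\subsection{Matching rules and their stability}

A \textbf{\textit{matching}} $\mu$ gives each agent $a$ an element $\mu(a)\in O(a)\cup\{\emptyset\}$, with $\mu(m)=w$ if and only if $\mu(w)=m$. Its number of matched pairs is $|\mu|$. It is \textbf{\textit{individually rational}} if nobody has an unacceptable partner. A pair $(m,w)$ \textbf{\textit{blocks}} $\mu$ if $w\pr{m}\mu(m)$ and $m\pr{w}\mu(w)$. We write $\bp(\mu,P)$ for the number of blocking pairs.

A \textbf{\textit{matching rule}} $\varphi$ selects one matching $\varphi(P)$ at each profile. In particular, rules are deterministic. A rule is individually rational if all its outcomes are.

\begin{definition}
The \textbf{\textit{instability}} of a matching rule $\varphi$ is $\max_P \bp(\varphi(P),P)/(pq)$.
\end{definition}

An individually rational rule is stable exactly when its instability is zero.

\subsection{Incentive properties of matching rules}

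\begin{definition}
A non-empty coalition $A'\subseteq A$ \textbf{\textit{manipulates}} $\varphi$ at $P$ if there are reports $\tilde P_{A'}$ with $\varphi_a(\tilde P_{A'},P_{-A'})\pr{a}\varphi_a(P)$ for all $a\in A'$. The rule is \textbf{\textit{strategy-proof}} if no single agent manipulates it at any profile, and \textbf{\textit{group strategy-proof}} if no coalition does.
\end{definition}

\begin{remark}[\citealp{ks}, Theorems 1 and 3]\label{rem:ks}
Let $p\le q$.
\begin{enumerate}[(a)]
\item Over group strategy-proof rules, the minimum of $\max_P\bp(\varphi(P),P)$ is $\lfloor (p-1)^2/2\rfloor$. The minimum is the same on the domain where all partners are acceptable.
\item Over individually rational and group strategy-proof rules, the minimum is $(p-1)(q-1)$.
\end{enumerate}
\end{remark}

\subsection{Deferred acceptance on a forest}

Let $T$ be a forest on $A$ in which every edge joins a man and a woman. A matching is \textbf{\textit{$T$-stable}} if it uses only edges of $T$, is individually rational, and is blocked by no edge of $T$. Running DA after making all non-neighbors in $T$ unacceptable yields such a matching. We call this rule $\mathrm{DA}^T$. The $T$-stable matching is unique, and $\mathrm{DA}^T$ is strategy-proof for both sides \citep{papai,ks}. Lemma \ref{lem:forest} includes a short proof.

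\section{Results}\label{sec:results}

\subsection{Derandomization of block rules}

Fix $s,t\ge1$ and let $r=s+t$. A \textbf{\textit{template}} is a matching rule $\psi$ for a market with $s$ men and $t$ women. We call the agents of that small market \textit{slots}, and number them $1,\dots,s$ (men) and $s+1,\dots,r$ (women). A \textbf{\textit{block}} is a tuple $b\in M^s\times W^t$ with distinct entries. To run $\psi$ in $b$, put agent $b_i$ in slot $i$ and restrict all preferences to the block and the outside option.

A \textbf{\textit{block formation}} $\B$ selects a family $\B(P)$ of disjoint blocks at each profile. The rule $\psi^{\B}$ runs $\psi$ in each of these blocks and leaves all other agents unmatched.

\begin{definition}[Impartiality]
A block formation $\B$ is \textbf{\textit{impartial}} if for all $P$, $a$, and $\tilde P_a$, agent $a$ either belongs to the same block in $\B(P)$ and $\B(\tilde P_a,P_{-a})$, or belongs to no block in either.\footnote{The term is borrowed from \citet{hm}, where an agent's message cannot affect whether that agent wins a prize.}
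\end{definition}

If $\B$ is impartial, a misreport by $a$ affects $a$'s match only through the restricted preference submitted to $\psi$. Hence $\psi^{\B}$ is individually rational and strategy-proof whenever $\psi$ is.

Our benchmark is a random split. Let $p=sN$ and $q=tN$. Partition the market uniformly at random into $N$ blocks, run $\psi$ in each at the profile $P$, and call the resulting random matching $\mu^*$. For agents $x$ and $y$ on opposite sides, let
\[
u(y,x)=\Pr\big[x\pr{y}\mu^*(y)\big].
\]
The next result says that an impartial formation can reproduce, at every profile, the demand that a typical agent faces under the random split.

\begin{proposition}\label{prop:formation}
Let $\psi$ be any template and let $\eps>0$. For all sufficiently large $N$, there is an impartial block formation $\B$ such that at every profile $P$, the matching $\mu=\psi^{\B}(P)$ satisfies
\begin{equation}\label{eq:demand}
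\sum_{x\in A}\ \max_{U}\ \Big|\sum_{y\in U}\big(\one[x\pr{y}\mu(y)]-u(y,x)\big)\Big|\le\eps pq,
\end{equation}
where $U$ ranges over the initial segments of $P_x$. Moreover, $\big||\mu|-\E|\mu^*|\big|\le\eps N$.
\end{proposition}

\begin{theorem}\label{thm:derandomization}
Let $\psi$ be an individually rational and strategy-proof template and let $\eps>0$. For all sufficiently large $N$, there is an individually rational and strategy-proof matching rule $\varphi$ for $p=sN$ men and $q=tN$ women such that at every profile $P$,
\[
\big|\bp(\varphi(P),P)-\E\,\bp(\mu^*,P)\big|\le\eps pq
\qquad\text{and}\qquad
\big||\varphi(P)|-\E|\mu^*|\big|\le\eps N.
\]
\end{theorem}

The following example shows the central device in a simple case.

\begin{example}\label{ex}
Divide the market into $J$ fixed submarkets, each with $n$ men and $n$ women. Suppose every agent finds at most $d$ agents unacceptable. Within a submarket, \textit{shift} $k\in[n]$ pairs man $i$ with woman $i+k$ modulo $n$. Call a shift \textit{bad} for a submarket if more than $\eps n$ of its pairs are not mutually acceptable. Each submarket has at most $2d/\eps$ bad shifts.

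For large $n$, there is a tournament on $[n]$ in which every set of at most $2dJ/\eps$ elements is beaten by a single element (Lemma \ref{lem:tournament}). Let each submarket use the first shift that beats all shifts that are bad for the \textit{other} submarkets, and match the mutually acceptable pairs of that shift. Nobody affects the shift of his or her own submarket, so the rule is strategy-proof. If two submarkets each used a shift that is bad for itself, then each of the two shifts would beat the other. Therefore at most one submarket does so, and at least $(1-\eps)(J-1)n$ pairs are matched at every such profile.
\hfill$\Diamond$
\end{example}

With unrestricted preferences, the agents of a fixed submarket can all reject one another. The proof of Proposition \ref{prop:formation} therefore uses the device twice, first to form the submarkets and then to form the blocks inside them.

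\subsection{Separation between strategy-proofness and group strategy-proofness}

We apply Theorem \ref{thm:derandomization} to DA on a long path whose vertices alternate between men and women. Under a random split, at most about a quarter of the pairs block in expectation, whatever the preferences are. This gives our main result.

\begin{theorem}\label{thm:balanced}
For every $\eps>0$ and all sufficiently large $n$, there is an individually rational and strategy-proof matching rule for $n$ men and $n$ women whose instability is at most $1/4+\eps$.
\end{theorem}

Restricting this rule to a subdomain preserves its properties. Remark \ref{rem:ks}(a) then answers the question that \citet{ks} leave open for rules without individual rationality.

\begin{corollary}
In an $n\times n$ market, the minimum worst-case number of blocking pairs under strategy-proofness is at most $1/2+o(1)$ times the minimum under group strategy-proofness. This holds both on the unrestricted domain and on the domain where all partners are acceptable.
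\end{corollary}

DA on a path is group strategy-proof \citep[Theorem 3]{ks}. By Remark \ref{rem:ks}, Theorem \ref{thm:derandomization} therefore becomes false if strategy-proofness is replaced by group strategy-proofness in both its hypothesis and its conclusion.

\section{Application: Results with unbalanced markets}\label{sec:unbalanced}

When women outnumber men, a natural template has one man and $D$ women, and matches the man with his favorite among the women who are mutually acceptable with him.

\begin{theorem}\label{thm:unbalanced}
Let $\eps>0$.
\begin{enumerate}[(a)]
\item For every integer $D\ge1$ and all sufficiently large $p$, there is an individually rational and strategy-proof matching rule for $p$ men and $Dp$ women whose instability is at most $1/(D+1)+\eps$.
\item There is $n_0$ such that whenever $p\ge n_0$ and $q\ge n_0p$, some individually rational and strategy-proof matching rule has instability at most $\eps$.
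\end{enumerate}
\end{theorem}

In the markets of part (b), every individually rational and group strategy-proof rule has instability at least $(1-1/p)(1-1/q)$. So the two incentive properties, which coincide for stable rules on the domains of \citet{mandal}, lead here to opposite extremes. One is compatible with almost no pair blocking at any profile. The other forces almost every pair to block at some profile.

\section{Discussion: Many-to-one markets and open questions}\label{sec:discussion}

\subsection{College admissions}

The construction also applies to the college admissions problem. Let each college have quota $\kappa$ and a \textit{responsive} preference over sets of at most $\kappa$ students \citep{roth85}. Responsiveness means that the college gains from adding an acceptable student, loses from adding an unacceptable one, and gains from replacing a student by one it ranks higher. A college and a student block if the student prefers the college to her match, and the college either prefers her to one of its students or has a vacancy and finds her acceptable.

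\begin{proposition}\label{prop:college}
Let $1\le\kappa\le D$ be integers and let $\eps>0$. For all sufficiently large $p$, the market with $p$ colleges of quota $\kappa$ and $Dp$ students has an individually rational rule that is strategy-proof for both colleges and students, and under which at most a share $\kappa/(D+1)+\eps$ of the college--student pairs block at every profile.
\end{proposition}

\subsection{What remains open}

We do not claim that the constant $1/4$ is optimal, and we prove no lower bound for strategy-proof rules. In particular, we do not settle the further question of \citet{ks} of whether the minimum number of blocking pairs in balanced markets grows quadratically. Theorem \ref{thm:derandomization} gives a way to attack it: any template that does better under a random split improves Theorem \ref{thm:balanced} at once. Our results are also existence results. The rules rely on objects obtained by the probabilistic method and need very large markets.

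\appendixtocon
\appendixtitletocon
\begin{appendices}
\numberwithin{equation}{section}

\section{Proof of Proposition \ref{prop:formation}}

We use two standard concentration inequalities.
\begin{enumerate}[(C1)]
\item The mean of a uniformly random $h$-element subset of a finite list of numbers in $[0,1]$ differs from the mean of the list by more than $\gamma$ with probability at most $2e^{-2\gamma^2h}$ \citep{hoeffding}.
\item Let $X$ be a function of $\ell$ independent uniform permutations of $[h]$ that changes by at most $\eta$ when two values of one permutation are swapped. Then $\Pr[|X-\E X|>\gamma]\le2\exp(-\gamma^2/(2\ell h\eta^2))$. This is Azuma's inequality applied to the martingale that reveals one value at a time \citep{mcdiarmid}.
\end{enumerate}

\subsection{Lemmas \ref{lem:tournament}--\ref{lem:graph} and their proofs}

\begin{lemma}[\citealp{erdos}]\label{lem:tournament}
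If $\ell\ge1$ is an integer and $Q\ge8^\ell$, there is a tournament on $[Q]$ in which, for every set of at most $\ell$ elements, some element beats every member of the set.
\end{lemma}

\begin{proof}
In a uniformly random tournament, some $\ell$-element set lacks such an element with probability at most $\exp(\ell\ln Q-(Q-\ell)2^{-\ell})$. The exponent is negative at $Q=8^\ell$ and decreasing in $Q$ from there on.
\end{proof}

The second lemma is the usual random coding argument for list decoding \citep{elias}.

\begin{lemma}\label{lem:code}
Consider $Z\ge1$ events in a finite probability space, each of probability at most $e^{-\xi}$, where $\xi>0$. Let $Q=\lfloor e^{\xi/2}\rfloor$. There is a list of $Q$ points such that each event contains at most $2\ln Z/\xi$ entries of the list. Consequently, if one of the events is drawn from any distribution, then at most $2\ln Z/(\xi\eta)$ entries lie in it with probability greater than $\eta>0$.
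\end{lemma}

\begin{proof}
Draw the entries independently, and let $\ell=\lfloor2\ln Z/\xi\rfloor+1$. Some event contains $\ell$ entries with probability at most $ZQ^\ell e^{-\xi\ell}\le Ze^{-\xi\ell/2}<1$. For the last statement, note that the sum over entries of the probability of lying in the drawn event is at most $2\ln Z/\xi$.
\end{proof}

For a vertex $v$ of a graph without loops, let $\Gamma(v)$ be its set of neighbors. Thus $v\notin\Gamma(v)$.

\begin{lemma}\label{lem:graph}
Let $r\ge2$ and $0<\gamma<1$. There is an integer $d$ such that, for all sufficiently large $K$, some graph on $[K]$ has the following properties.
\begin{enumerate}[(i)]
\item At most a share $\gamma$ of the tuples in $[K]^r$ have two adjacent entries.
\item If $X\subseteq[K]^r$ and $|X|>\gamma K^r$, then fewer than $d$ vertices $v$ satisfy $X\cap\Gamma(v)^r=\varnothing$.
\item Every set of at least $\gamma K$ vertices spans more than $dK$ edges.
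\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=\gamma/r^2$, and choose $d$ with $(1-\delta^r)^d<\gamma$. Include each edge independently with probability $\delta$. We show that each property holds with probability tending to one as $K\to\infty$.

With such probability there are at most $\delta K^2$ edges. Then each pair of coordinates is adjacent in at most a share $2\delta$ of the tuples, which gives (i).

For (ii), fix distinct vertices $v_1,\dots,v_d$, and label every other vertex by the subset of these to which it is adjacent. The labels are independent and identically distributed. Except with probability $\exp(-\Omega(K^{1/3}))$, the frequency of each label is within $K^{-1/3}$ of its probability. In that case, the tuples lying in none of the sets $\Gamma(v_j)^r$ form a share $(1-\delta^r)^d+o(1)<\gamma$, so they cannot include all of $X$. Take a union bound over the at most $K^d$ choices of $v_1,\dots,v_d$.

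For (iii), a fixed set of at least $\gamma K$ vertices spans fewer than $\delta\gamma^2K^2/4$ edges with probability $\exp(-\Omega(K^2))$, and there are at most $2^K$ sets.
\end{proof}

\subsection{Construction of the block formation}

Fix an integer $k\ge6/\eps$ and an integer $J\ge2$ such that $\gamma=1/J$ satisfies $27(k+1)r^3\gamma\le\eps$. Fix $d$ and a graph as in Lemma \ref{lem:graph}, with $K\ge r/\gamma$. These do not depend on $N$. Asymptotic notation refers to $N\to\infty$ and is uniform in the profile. Put
\[
I=\lceil\ln^2N\rceil,\qquad L=K^{r-1}JI,\qquad h=\lfloor N/(KL)\rfloor,\qquad N'=KLh.
\]
Then $L=\Theta(\ln^2N)$, $h=\Theta(N/\ln^2N)$, and $N'=N-o(N)$.

\paragraph{Tests.}
A \textit{test} is a pair $\tau=(x,\theta)\in A\times\{0,\dots,k\}$, and $x$ is its \textit{tester}. Let $U_\theta(x)$ be the initial segment of $P_x$ of size $\lfloor\theta|O(x)|/k\rfloor$. For a block $b$, define $F_\tau(b)\in[0,1]$ as follows.
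\begin{itemize}
\item If $\theta\ge1$, it is the share of the $r$ members of $b$ who belong to $U_\theta(x)$ and prefer $x$ to their match when $\psi$ is run in $b$.
\item If $\theta=0$, it is the share of the members of $b$ who are matched when $\psi$ is run in $b$.
\end{itemize}
Set $F_\tau(b)=0$ for tuples $b\in M^s\times W^t$ with repeated entries. The number $F_\tau(b)$ depends on no preferences other than those of $x$ and the members of $b$.

\paragraph{Districts, panels, wards, and cells.}
Fix disjoint \textit{districts} $V_1,\dots,V_K\subseteq A$, each with $sLh$ men and $tLh$ women, and let $A'$ be their union. Agents outside $A'$ are never placed in a block. Write $V_v^i$ for the men of $V_v$ if $i\le s$, and for the women of $V_v$ if $i>s$.

A \textit{panel} is a tuple $c\in[K]^r$. It is \textit{admissible} if no two of its entries are adjacent in the graph. Each panel has $J$ \textit{wards}, and each ward has $I$ \textit{cells}. For each cell $\lambda$ of panel $c$ and each slot $i$, Step 1 selects a set $C_i(\lambda)\subseteq V_{c_i}^i$ of $h$ agents. Step 2 then divides each cell of an admissible panel into $h$ blocks.

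\paragraph{Step 1: filling the cells.}
For each district $v$ and slot $i$, exactly $L$ cells have a panel with $c_i=v$. An \textit{allotment} of district $v$ is a partition of its agents into the corresponding sets $C_i(\lambda)$: $sL$ sets of $h$ men and $tL$ sets of $h$ women.

Let $f$ be a $[0,1]$-valued function on one side of the district. An allotment is \textit{unfair to $f$} if the mean of $f$ on one of the parts of that side differs from its mean on the whole side by more than $2\gamma$. If so, the deviation exceeds $\gamma$ for the function obtained by rounding $f$ to the nearest multiple of $\gamma$. There are at most $2(J+1)^{rLh}$ rounded functions. For each of them, (C1) shows that a uniformly random allotment has a deviation above $\gamma$ with probability at most $2rLe^{-2\gamma^2h}$, which is at most $e^{-\gamma^2h}$ for large $N$. By Lemma \ref{lem:code}, each district has a list of allotments, indexed by $[Q_1]$ with $Q_1=\lfloor e^{\gamma^2h/2}\rfloor$, such that for every $f$ only $O(L)$ entries are unfair to $f$. Fix these lists once and for all.

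Given a panel $c$, a slot $i$, and a district $z$, draw independently and uniformly a test $\tau$ with tester in $V_z$ and agents $b_j\in V_{c_j}^j$ for $j\ne i$. This defines a random function $f(y)=F_\tau(y,b_{-i})$ on $V_{c_i}^i$. Call an index in $[Q_1]$ \textit{bad for $(c,i,z)$} if the allotment of district $c_i$ with that index is unfair to $f$ with probability greater than $\gamma(rL)^{1-r}$. By averaging, only $O(L^r)$ indices are bad for $(c,i,z)$. Which indices are bad depends only on the preferences in districts $c_1,\dots,c_r,z$.

For a district $v$, let $\Lambda(v)$ be the set of indices that are bad for some $(c,i,z)$ with $c_1,\dots,c_r,z\in\Gamma(v)$. Then $|\Lambda(v)|=O(\ln^{2r}N)=o(\ln Q_1)$. By Lemma \ref{lem:tournament}, for large $N$ we can fix a tournament on $[Q_1]$ in which every set of this size is beaten by a single element. \textit{District $v$ uses the least index $\sigma_v$ that beats every member of $\Lambda(v)$.} Thus $\sigma_v$ depends only on the preferences in the districts of $\Gamma(v)$.

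\paragraph{Step 2: forming the blocks.}
Consider a ward of an admissible panel $c$, and list each set $C_i(\lambda)$ in a fixed order of the agents. An \textit{arrangement} consists of $rI$ permutations $\pi_{\lambda,i}$ of $[h]$, one for each cell $\lambda$ of the ward and each slot $i$. It forms $hI$ disjoint blocks: the $j$-th block of cell $\lambda$ has the $\pi_{\lambda,i}(j)$-th agent of $C_i(\lambda)$ in slot $i$.

The \textit{target} of the ward for a test $\tau$ is the mean, over its cells $\lambda$, of the mean of $F_\tau$ on $\prod_iC_i(\lambda)$. An arrangement is \textit{unfair to $\tau$} if the mean of $F_\tau$ over the blocks it forms differs from the target by more than $\gamma$. Under a uniformly random arrangement, the expectation of this mean equals the target. A swap in one permutation alters two blocks, so it changes the mean by at most $2/(hI)$. By (C2), a random arrangement is unfair to $\tau$ with probability at most $2\exp(-\gamma^2hI/(8r))$. For large $N$ this is at most $e^{-\xi}$, where $\xi=\gamma^2hI/(16r)$.

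Next we count the possible unfairness events, as the profile, the contents of the cells, and a test with tester $x$ outside the ward vary. Identify each member of the ward with his or her position in the lists. The event is determined by the side of $x$, by whether $\theta=0$, and by two items for each of the $rhI$ members:
\begin{itemize}
\item the member's ranking of the opposite-side agents in the same cell, the outside option, and $x$ (if $x$ is on the opposite side);
\item whether the member belongs to $U_\theta(x)$.
\end{itemize}
So the number $Z$ of events is at most $4\,(2\,(rh+2)!)^{rhI}$, and $\ln Z=O(Ih^2\ln N)$. By Lemma \ref{lem:code}, there is a list of arrangements, indexed by $[Q_2]$ with $Q_2=\lfloor e^{\xi/2}\rfloor$, of which only $O(h\ln N)$ lie in any one event. Fix this list once and for all.

Call an index in $[Q_2]$ \textit{bad for the ward} if its arrangement is unfair to more than a share $\gamma$ of the tests whose tester lies in $A'\setminus(V_{c_1}\cup\dots\cup V_{c_r})$. Only $O(h\ln N)$ indices are bad for any ward, whereas $\ln Q_2=\Theta(h\ln^2N)$. By Lemma \ref{lem:tournament}, for large $N$ we can fix a tournament on $[Q_2]$ for which the following choice is always possible. \textit{Each ward uses the least index that beats every index that is bad for another ward of the same panel.}

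Let $\B(P)$ consist of the blocks formed in all wards of admissible panels.

\subsection{Completion of the proof of Proposition \ref{prop:formation}}

\begin{claim}
The block formation $\B$ is impartial.
\end{claim}

\begin{proof}
Agents outside $A'$ are never in a block. Let $a\in V_v$, and change only $P_a$. Since $v\notin\Gamma(v)$, the index $\sigma_v$ is unchanged. So $a$ stays in the same cell and slot, say in panel $c$. If $c$ is not admissible, then $a$ is in no block at either profile.

Suppose $c$ is admissible. As $v$ is an entry of $c$, we have $v\notin\Gamma(c_i)$ for all $i$. Hence all $\sigma_{c_i}$ are unchanged, and so are the contents of all cells of $c$. The indices that are bad for another ward of $c$ depend only on the contents of that ward, the preferences of its members, and the preferences of testers outside the districts of $c$. Agent $a$ is neither such a member nor such a tester. Therefore $a$'s ward uses the same arrangement, and $a$'s block is the same.
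\end{proof}

Fix a profile $P$. Call $(c,z)\in[K]^r\times[K]$ \textit{good} if there is no slot $i$ for which $\sigma_{c_i}$ is bad for $(c,i,z)$.

\begin{claim}\label{cl:good}
All but a share $2r\gamma$ of the pairs $(c,z)$ are good.
\end{claim}

\begin{proof}
For a district $v$ and a slot $i$, let $X(v,i)\subseteq[K]^r$ be the set of tuples $(c_{-i},z)$ such that $\sigma_v$ is bad for $(c,i,z)$, where $c_i=v$. Call $v$ \textit{spoiled} if $|X(v,i)|>\gamma K^r$ for some $i$.

Let $v$ be spoiled through slot $i$, and let $v'$ be a neighbor of $v$. If $X(v,i)$ meets $\Gamma(v')^r$, then $\sigma_v\in\Lambda(v')$, because $v\in\Gamma(v')$ as well. In that case $\sigma_{v'}$ beats $\sigma_v$. By Lemma \ref{lem:graph}(ii), a spoiled district $v$ therefore has fewer than $d$ neighbors $v'$ for which $\sigma_{v'}$ fails to beat $\sigma_v$.

On every edge, at least one endpoint's index fails to beat the other's. So the spoiled districts span at most $dK$ edges, and by Lemma \ref{lem:graph}(iii) there are fewer than $\gamma K$ of them. For each $i$, the index $\sigma_{c_i}$ is thus bad for $(c,i,z)$ for at most a share $2\gamma$ of the pairs $(c,z)$.
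\end{proof}

For a test $\tau$, define three averages:
\begin{itemize}
\item $T_0(\tau)$ is the mean of $F_\tau$ on $(M\cap A')^s\times(W\cap A')^t$. Equivalently, it is the mean over panels $c$ of the mean of $F_\tau$ on $\prod_iV_{c_i}^i$.
\item $T_1(\tau)$ is the mean over all cells $\lambda$ of the mean of $F_\tau$ on $\prod_iC_i(\lambda)$.
\item $T_2(\tau)=\frac1{N'}\sum_{b\in\B(P)}F_\tau(b)$.
\end{itemize}
Write $\E_\tau$ for the mean over tests with tester in $A'$.

\begin{claim}\label{cl:01}
$\E_\tau|T_0(\tau)-T_1(\tau)|\le5r\gamma$.
\end{claim}

\begin{proof}
Let $(c,z)$ be good and let $\lambda$ be a cell of $c$. For $0\le i\le r$, let $G_i(\tau)$ be the mean of $F_\tau$ on
\[
C_1(\lambda)\times\dots\times C_i(\lambda)\times V_{c_{i+1}}^{i+1}\times\dots\times V_{c_r}^r.
\]
The difference $G_i(\tau)-G_{i-1}(\tau)$ is an average, over $b_{-i}$ in a product set, of the difference between the means of $F_\tau(\cdot,b_{-i})$ on $C_i(\lambda)$ and on $V_{c_i}^i$. This product set makes up at least a share $(rL)^{1-r}$ of $\prod_{j\ne i}V_{c_j}^j$.

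Draw $b_{-i}$ uniformly from the product set, and draw $\tau$ uniformly with tester in $V_z$. Since $\sigma_{c_i}$ is not bad for $(c,i,z)$, the allotment in use is unfair to $F_\tau(\cdot,b_{-i})$ with probability at most $\gamma$. So the mean of $|G_i(\tau)-G_{i-1}(\tau)|$ over these tests is at most $3\gamma$, and the mean of $|G_r(\tau)-G_0(\tau)|$ is at most $3r\gamma$. Now average over $c$, $z$, and $\lambda$, using the bound $1$ for pairs that are not good and applying Claim \ref{cl:good}.
\end{proof}

\begin{claim}\label{cl:12}
$\E_\tau|T_1(\tau)-T_2(\tau)|\le5\gamma$.
\end{claim}

\begin{proof}
If two wards of one admissible panel each used an index that is bad for itself, then each index would beat the other. So at most one ward per admissible panel does so. By Lemma \ref{lem:graph}(i), these wards and the wards of inadmissible panels together form at most a share $1/J+\gamma=2\gamma$ of all wards.

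Consider any other ward. The tester lies in a district of its panel for at most a share $r/K\le\gamma$ of the tests. Its arrangement is unfair to at most a further share $\gamma$. For the remaining tests, the mean of $F_\tau$ over its blocks is within $\gamma$ of its target. So its mean error is at most $3\gamma$. Averaging over the $N'/(hI)$ wards proves the claim.
\end{proof}

Let $\mu=\psi^{\B}(P)$. For a matching $\nu$ and a test $\tau=(x,\theta)$, let $Y_\tau(\nu)$ be the number of agents $y\in U_\theta(x)$ with $x\pr{y}\nu(y)$ if $\theta\ge1$, and let $Y_\tau(\nu)=2|\nu|$ if $\theta=0$. A uniform block and a uniform element of $(M\cap A')^s\times(W\cap A')^t$ are at total variation distance $o(1)$. Also, at most a share $\gamma+o(1)$ of the agents belong to no block of $\B(P)$. Hence
\[
\frac{\E\,Y_\tau(\mu^*)}{rN}=T_0(\tau)+o(1)
\qquad\text{and}\qquad
\Big|\frac{Y_\tau(\mu)}{rN}-T_2(\tau)\Big|\le\gamma+o(1).
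\]
There are $(k+1)rN$ tests, and a share $o(1)$ of them have their tester outside $A'$. By Claims \ref{cl:01} and \ref{cl:12}, for large $N$,
\begin{equation}\label{eq:total}
\sum_\tau\big|Y_\tau(\mu)-\E\,Y_\tau(\mu^*)\big|\le(k+1)r^2N^2\big(5r\gamma+6\gamma+o(1)\big)\le9(k+1)r^3\gamma N^2\le\frac{\eps N^2}{3}.
\end{equation}

Every initial segment of $P_x$ differs from some $U_\theta(x)$ by at most $|O(x)|/k+1$ agents, and $U_0(x)$ is empty. Each summand in the inner sum of \eqref{eq:demand} lies in $[-1,1]$. The left side of \eqref{eq:demand} is therefore at most $\eps N^2/3+2pq/k+rN$, which is at most $\eps pq$ for large $N$. Finally, the $rN$ tests with $\theta=0$ each contribute $2\big||\mu|-\E|\mu^*|\big|$ to \eqref{eq:total}. This gives the bound on $|\mu|$.
\hfill\qed

\section{Proof of Theorem \ref{thm:derandomization}}

Take $\B$ from Proposition \ref{prop:formation} with $\eps/2$ in place of $\eps$, and let $\varphi=\psi^{\B}$. This rule is individually rational and strategy-proof, and it satisfies the bound on the number of matched pairs. Fix $P$, let $\mu=\varphi(P)$, and put
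\[
\beta=\sum_{(m,w)\in M\times W}u(m,w)\,u(w,m).
\]
We compare both $\bp(\mu,P)$ and $\E\,\bp(\mu^*,P)$ with $\beta$.

Let $\Delta_M$ and $\Delta_W$ be the contributions of men and of women $x$ to the left side of \eqref{eq:demand}. For any matching $\nu$, the set $S_x(\nu)=\{y\in O(x):y\pr{x}\nu(x)\}$ is an initial segment of $P_x$. Hence
\[
\bp(\mu,P)=\sum_{w}\sum_{m\in S_w(\mu)}\one[w\pr{m}\mu(m)]
\]
is within $\Delta_W$ of
\[
\sum_w\sum_{m\in S_w(\mu)}u(m,w)=\E\sum_m\sum_{w\in S_m(\mu^*)}\one[m\pr{w}\mu(w)].
\]
The right side is in turn within $\Delta_M$ of $\E\sum_m\sum_{w\in S_m(\mu^*)}u(w,m)=\beta$. Thus $|\bp(\mu,P)-\beta|\le\eps pq/2$.

Now fix $(m,w)$. Let $b$ and $b'$ be the blocks of $m$ and $w$ in the random split, and let $b''$ have the law of $b'$ and be independent of $b$. The block $b$ contains $w$ with probability $1/N$. Given any $b$ that does not contain $w$, the block $b'$ has the law of $b''$ conditioned on being disjoint from $b$, and $b''$ meets $b$ with probability at most $r/N$. So $(b,b')$ and $(b,b'')$ are at total variation distance at most $(r+1)/N$. Summing over all pairs gives
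\begin{equation}\label{eq:beta}
\big|\E\,\bp(\mu^*,P)-\beta\big|\le(r+1)pq/N,
\end{equation}
which is at most $\eps pq/2$ for large $N$.
\hfill\qed

\section{Proof of Theorem \ref{thm:balanced}}

We first record the standard recursion for stable matchings on a forest; see \citet{allman} for a version of it. For adjacent $y$ and $a$ in a forest $T$, let $T(y,a)$ be the component containing $y$ after $a$ is deleted.

\begin{lemma}\label{lem:forest}
Every forest $T$ has a unique $T$-stable matching. Call a neighbor $y$ \emph{available} to $a$ if $y$ prefers $a$ to $y$'s match in the $T(y,a)$-stable matching. The $T$-stable matching gives each agent $a$ the best option among $\emptyset$ and the neighbors available to $a$. In particular, $\mathrm{DA}^T$ is strategy-proof.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $\mu$ be $T$-stable. If $y\ne\mu(a)$ is a neighbor of $a$, then $\mu$ restricts to the $T(y,a)$-stable matching. Since $(a,y)$ does not block, $a$ prefers no available neighbor to $\mu(a)$. This holds for every agent $a$.

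Suppose $y=\mu(a)$ is an agent who is not available to $a$. Then $y$'s match $z$ in the $T(y,a)$-stable matching satisfies $z\pr{y}a\pr{y}\emptyset$. By induction, $z$ is available to $y$ in $T(y,a)$, and hence in $T$. This contradicts the previous paragraph, applied to $y$.

So $\mu$ is as described, and is therefore unique. Availability to $a$ does not depend on $P_a$, which gives strategy-proofness.
\end{proof}

\begin{proof}[\textbf{Completion of the proof of Theorem \ref{thm:balanced}}]
Let the template be DA on a path with $s$ men and $s$ women in alternation. In this proof, number the slots $1,\dots,2s$ along the path. Let $p=q=n$ be a multiple of $s$, and fix a profile. We bound $\beta=\sum_{m,w}u(m,w)u(w,m)$.

Let $\mathcal{E}$ be the set of the $2n^2$ ordered pairs of agents from opposite sides. For $\alpha:\mathcal{E}\to[0,1]$, define
\[
(\Psi\alpha)(y,x)=\one[x\pr{y}\emptyset]\Big(1-\frac1n\sum_{z\in O(y):\,z\pr{y}x}\alpha(z,y)\Big).
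\]
This function again takes values in $[0,1]$. Let $\alpha_0=0$ and $\alpha_{i+1}=\Psi\alpha_i$.

\paragraph{Step 1: a formula for $u$.}
Put $y$ in slot $i$, and fill the other slots independently and uniformly from the appropriate sides. Say that $y$ is \textit{left-open} to $x$ if $x$ is acceptable to $y$ and slot $i-1$ does not hold an agent $z$ with $z\pr{y}x$ who is left-open to $y$. By induction on $i$, this has probability $\alpha_i(y,x)$. Being \textit{right-open} is defined symmetrically and has probability $\alpha_{2s+1-i}(y,x)$. The two events are independent.

With probability $1-O(s^2/n)$, the occupants of the slots are distinct from each other and from $x$. In that case, Lemma \ref{lem:forest} shows that $y$ prefers $x$ to his or her match if and only if $y$ is both left-open and right-open to $x$. Under the random split, $y$ is equally likely to occupy each of the $s$ slots of his or her side. Summing over those slots $i$,
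\begin{equation}\label{eq:u}
u(y,x)=\frac1s\sum_i\alpha_i(y,x)\,\alpha_{2s+1-i}(y,x)+O(s^2/n).
\end{equation}

\paragraph{Step 2: convergence.}
Let $\|\cdot\|$ be the root mean square over $\mathcal{E}$. If $x$ is the $j$-th best agent of $O(y)$ for $y$, the Cauchy--Schwarz inequality gives
\[
\big((\Psi\alpha-\Psi\alpha')(y,x)\big)^2\le\frac{j-1}{n^2}\sum_{z\in O(y)}\big((\alpha-\alpha')(z,y)\big)^2.
\]
Since $\sum_{j=1}^n(j-1)/n^2\le1/2$, summing over $x$ and $y$ yields $\|\Psi\alpha-\Psi\alpha'\|\le\|\alpha-\alpha'\|/\sqrt2$. So $\Psi$ has a fixed point $\alpha:\mathcal{E}\to[0,1]$, and $\|\alpha_i-\alpha\|\le2^{-i/2}$.

In \eqref{eq:u}, the indices $i$ and $2s+1-i$ together run once through $[2s]$. Therefore
\[
\sum_{(y,x)\in\mathcal{E}}\big|u(y,x)-\alpha(y,x)^2\big|\le\frac{2n^2}{s}\sum_{i\ge1}2^{-i/2}+O(s^2n)\le\frac{5n^2}{s}+O(s^2n),
\]
and so
\begin{equation}\label{eq:approx}
\beta\le\sum_{m,w}\alpha(m,w)^2\alpha(w,m)^2+\frac{5n^2}{s}+O(s^2n).
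\end{equation}

\paragraph{Step 3: the bound at the fixed point.}
Fix $y$, and let $x_1,x_2,\dots$ be the agents acceptable to $y$, from best to worst. Put $t_j=\frac1n\sum_{l<j}\alpha(x_l,y)$. Then $\alpha(y,x_j)=1-t_j$ and $t_{j+1}-t_j=\alpha(x_j,y)/n\le1/n$. Also, $\alpha(y,x)=0$ for unacceptable $x$. Hence
\[
\frac1n\sum_{x\in O(y)}\alpha(y,x)^3\alpha(x,y)=\sum_j(1-t_j)^3(t_{j+1}-t_j)\le\int_0^1(1-t)^3\,dt+\frac1n=\frac14+\frac1n.
\]
The inequality holds because the sum is a left Riemann sum, with mesh at most $1/n$, of a decreasing function with values in $[0,1]$. As $a^2b^2\le(a^3b+ab^3)/2$ for $a,b\ge0$, we get
\begin{equation}\label{eq:quarter}
\sum_{m,w}\alpha(m,w)^2\alpha(w,m)^2\le\frac12\sum_{(y,x)\in\mathcal{E}}\alpha(y,x)^3\alpha(x,y)\le\frac{n^2}{4}+n.
\end{equation}

By \eqref{eq:beta}, \eqref{eq:approx}, and \eqref{eq:quarter}, we have $\E\,\bp(\mu^*,P)\le(1/4+5/s+o(1))n^2$, uniformly in $P$. Choose $s\ge15/\eps$ and apply Theorem \ref{thm:derandomization} with $\eps/3$. This gives a rule with instability at most $1/4+2\eps/3+o(1)$. If $n$ is not a multiple of $s$, set aside fewer than $s$ fixed agents on each side and leave them unmatched. They belong to at most $2sn$ blocking pairs.
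\end{proof}

\section{Proofs of Theorem \ref{thm:unbalanced} and Proposition \ref{prop:college}}

Both results follow from one lemma.

\begin{lemma}\label{lem:star}
Let $1\le\kappa\le D$ be integers, let $\eps>0$, and let $q=Dp$ with $p$ sufficiently large. There is an impartial block formation, with blocks of one man and $D$ women, that has the following property at every profile. Let $\nu(m)$ be the $\kappa$-th best woman for $m$ among those in his block who are mutually acceptable with him. Let $\nu(m)=\emptyset$ if there are fewer than $\kappa$ such women or if $m$ has no block. Then
\[
\big|\{(m,w):m\pr{w}\emptyset\text{ and }w\pr{m}\nu(m)\}\big|\le\Big(\frac{\kappa}{D+1}+\eps\Big)pq.
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:formation} to the template that matches the man with this $\kappa$-th best woman. The proposition does not require the template to be strategy-proof. The men acceptable to $w$ form an initial segment of $P_w$. By \eqref{eq:demand}, the number of pairs in question is thus at most
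\[
\sum_m\ \sum_{w:\,m\pr{w}\emptyset}u(m,w)+\eps pq.
\]

Fix $m$. If $w$ is unacceptable to him, then $u(m,w)=0$. If $w$ is the $j$-th best among the women mutually acceptable with him, then $u(m,w)$ is at most the probability that his random block contains fewer than $\kappa$ of the best $j$ such women. This probability equals $\Pr[X>j]$, where $X$ is the $\kappa$-th smallest element of a uniform $D$-element subset of $[q]$. So the inner sum is at most
\[
\E X-1=\frac{\kappa(q+1)}{D+1}-1\le\frac{\kappa q}{D+1}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:unbalanced}}]
For part (a), take $\kappa=1$ in Lemma \ref{lem:star} and match each man $m$ with $\nu(m)$. The template is DA on a star, so the rule is individually rational and strategy-proof. Every blocking pair is among the pairs counted in the lemma.

For part (b), choose $D\ge3/\eps$. Divide $W$ into fixed sets $W_1,W_2,\dots$ of $Dp$ women each, leaving fewer than $Dp$ women over and unmatched. Apply Lemma \ref{lem:star} with $\kappa=1$ and $\eps/3$ to each market $(M,W_l)$, using the preferences restricted to that market. Call the women in any of $m$'s blocks his \textit{candidates}. Each woman is a candidate of at most one man. Match each man with his favorite mutually acceptable candidate, if he has one.

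This rule is individually rational. A man's report does not affect his set of candidates, so he cannot manipulate. The report of a woman in $W_l$ affects neither her block in $(M,W_l)$ nor the blocks in the other markets. It therefore affects neither the man whose candidate she is nor his other candidates. All she can decide is whether to accept him, so she cannot manipulate either.

A man's final match is at least as good for him as his match in each market $(M,W_l)$. Hence every blocking pair with a woman in $W_l$ is counted by the lemma for that market. The instability is at most $1/(D+1)+\eps/3+Dp/q$. This is at most $\eps$ when $q\ge3Dp/\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:college}}]
Apply Lemma \ref{lem:star} with colleges as men, using their rankings of individual students and the outside option. Each college admits the best $\kappa$ students in its block who are mutually acceptable with it, or all of them if there are fewer. The outcome is individually rational.

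By impartiality, a college cannot change its block. By responsiveness, truthful reporting gives it the best feasible subset of the students in that block who accept it. A student cannot change her block either, and decides only whether to accept its college. So the rule is strategy-proof for both sides.

If a college $m$ and a student $w$ block, then $m$ is acceptable to $w$, and $m$ ranks $w$ above $\nu(m)$. The lemma bounds the number of such pairs.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem[Aggarwal et~al.(2011)]{aggarwal}
G.~Aggarwal, A.~Fiat, A.~V. Goldberg, J.~D. Hartline, N.~Immorlica, and M.~Sudan. Derandomization of auctions. \textit{Games and Economic Behavior}, 72:1--11, 2011.

\bibitem[Alcalde and Barber\`a(1994)]{ab}
J.~Alcalde and S.~Barber\`a. Top dominance and the possibility of strategy-proof stable solutions to matching problems. \textit{Economic Theory}, 4:417--435, 1994.

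\bibitem[Allman et~al.(2025)]{allman}
M.~Allman, I.~Ashlagi, A.~Saberi, and S.~H. Yu. From signaling to interviews in random matching markets. arXiv:2501.14159, 2025.

\bibitem[Barber\`a et~al.(2016)]{bbm}
S.~Barber\`a, D.~Berga, and B.~Moreno. Group strategy-proofness in private good economies. \textit{American Economic Review}, 106:1073--1099, 2016.

\bibitem[Ben-Zwi et~al.(2015)]{bnw}
O.~Ben-Zwi, I.~Newman, and G.~Wolfovitz. Hats, auctions and derandomization. \textit{Random Structures \& Algorithms}, 46:478--493, 2015.

\bibitem[Dubins and Freedman(1981)]{df}
L.~E. Dubins and D.~A. Freedman. Machiavelli and the Gale--Shapley algorithm. \textit{American Mathematical Monthly}, 88:485--494, 1981.

\bibitem[Elias(1991)]{elias}
P.~Elias. Error-correcting codes for list decoding. \textit{IEEE Transactions on Information Theory}, 37:5--12, 1991.

\bibitem[Erd\H{o}s(1963)]{erdos}
P.~Erd\H{o}s. On a problem in graph theory. \textit{Mathematical Gazette}, 47:220--223, 1963.

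\bibitem[Eriksson and H\"aggstr\"om(2008)]{eh}
K.~Eriksson and O.~H\"aggstr\"om. Instability of matchings in decentralized markets with various preference structures. \textit{International Journal of Game Theory}, 36:409--420, 2008.

\bibitem[Gale and Shapley(1962)]{gs}
D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \textit{American Mathematical Monthly}, 69:9--15, 1962.

\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \textit{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Holzman and Moulin(2013)]{hm}
R.~Holzman and H.~Moulin. Impartial nominations for a prize. \textit{Econometrica}, 81:173--196, 2013.

\bibitem[Kuwahara and Sugano(2026)]{ks}
K.~Kuwahara and T.~Sugano. The limits of stability under group strategy-proofness. arXiv:2612.04968, 2026.

\bibitem[Mandal(2023)]{mandal}
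P.~Mandal. Equivalence between individual and group strategy-proofness under stability. arXiv:2310.05252, 2023.

\bibitem[McDiarmid(1989)]{mcdiarmid}
C.~McDiarmid. On the method of bounded differences. In \textit{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem[P\'apai(2004)]{papai}
S.~P\'apai. Unique stability in simple coalition formation games. \textit{Games and Economic Behavior}, 48:337--354, 2004.

\bibitem[Ravindranath et~al.(2021)]{ravindranath}
S.~S. Ravindranath, Z.~Feng, S.~Li, J.~Ma, S.~D. Kominers, and D.~C. Parkes. Deep learning for two-sided matching. arXiv:2107.03427, 2021.

\bibitem[Roth(1982)]{roth82}
A.~E. Roth. The economics of matching: Stability and incentives. \textit{Mathematics of Operations Research}, 7:617--628, 1982.

\bibitem[Roth(1985)]{roth85}
A.~E. Roth. The college admissions problem is not equivalent to the marriage problem. \textit{Journal of Economic Theory}, 36:277--288, 1985.

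\end{thebibliography}

\end{document}
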